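# A short proof of the scaling limit of invasion percolation on a regular tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angel, Goodman and Merle showed that the invasion percolation cluster on a regular tree rescales to a one-ended random real tree, and they identified the limits of its coding functions. We give a short proof. A single first-moment bound yields the limit of the Łukasiewicz path, and Hoeffding's inequality transfers it to the height function. The cluster is never cut into ponds, and no invariance principle for random trees is used. We also prove pathwise uniqueness for the limiting equation, which their paper left open.

## 1. Introduction and main results

Invasion percolation, due to Wilkinson and Willemsen [14], is a growth process that becomes critical without the tuning of any parameter. Its study on regular trees began with Nickel and Wilkinson [12]. Angel, Goodman, den Hollander and Slade [3] described the invaded cluster as an infinite path carrying subcritical trees, and from this description Angel, Goodman and Merle [4] derived its scaling limit. Later work treats Galton–Watson trees [7, 11] and the Poisson weighted infinite tree [5]. In both [4] and [5] the limit is obtained pond by pond and then reassembled. Here we start from the same description as [4], but pass to the limit in one step.

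Let $\mathcal T$ be the rooted plane tree in which each vertex has $\sigma\ge2$ children, and give its edges independent uniform weights in $[0,1]$. Starting from the root $\varnothing$, repeatedly add the lightest edge on the boundary of the current subtree. The union of these subtrees is the *invasion percolation cluster* (IPC). Throughout,
$$\gamma=\frac{\sigma-1}{\sigma},\qquad \underline f_t=\inf_{s\le t}f_s ,$$
and $[x]$ is the integer part of $x$. The symbol $\Rightarrow$ denotes weak convergence of continuous processes, for the locally uniform topology, as $k\to\infty$.

### 1.1. Convergence of trees

**Theorem 1.1.** *The IPC, rooted at $\varnothing$ and with its graph distance divided by $k$, converges in law for the pointed Gromov–Hausdorff topology to a random $\mathbb R$-tree with one end. For each $R>0$, the balls of radius $R$ about the root converge in law.*

The limit is described by a stochastic equation. Take a Poisson process of unit intensity on $(0,\infty)^2$, and let $L(x)$ be the smallest ordinate of a point with abscissa at most $x$. For $\lambda>0$, the processes $\lambda L(\lambda\,\cdot)$ and $L$ have the same law.

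Call $\ell:(0,\infty)\to[0,\infty)$ a *staircase* if it is nonincreasing, right-continuous, and takes finitely many values on each compact subinterval. Almost surely $L$ is a staircase, with $L(0+)=\infty$. For a staircase $\ell$, consider
$$Y_t=B_t-\int_0^t\ell(-\underline Y_s)\,ds. \tag{$\mathcal E(\ell)$}$$
A *solution* is a continuous process $Y$ that satisfies this equation and is adapted to a filtration in which $B$ is a standard Brownian motion. A random $\ell$ is required to be measurable at time $0$. The nonnegative value assigned to $\ell(0)$ is irrelevant, since $Y\le B$ forces $\underline Y_s<0$ for $s>0$. Existence and uniqueness in law of the solutions below are part of what we prove.

The IPC has a unique infinite branch, its *backbone*. Let $\mathcal R$ be the IPC conditioned to have the rightmost branch of $\mathcal T$ as its backbone. We write $V,H,C$ for the Łukasiewicz path, height function and contour function (see Section 2.2).

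**Theorem 1.2.** *With $Y$ a solution of $\mathcal E(L)$,*
$$\frac1k\Big(V_{\mathcal R}(k^2t),\,H_{\mathcal R}(k^2t),\,C_{\mathcal R}(2k^2t)\Big)_{t\ge0}\Rightarrow\Big(\sqrt\gamma\,(Y-\underline Y),\ \frac{2Y-3\underline Y}{\sqrt\gamma},\ \frac{2Y-3\underline Y}{\sqrt\gamma}\Big).$$

The limit in Theorem 1.1 is the tree coded by $\gamma^{-1/2}(2Y-3\underline Y)$.

For the unconditioned cluster, let $\mathrm{IPC}_G$ consist of the backbone and everything on its left. Let $\mathrm{IPC}_D$ be the corresponding part of the mirror image of the IPC.

**Theorem 1.3.** *Let $Y,\widetilde Y$ be solutions of $\mathcal E(L/2)$ that are independent given $L$. Then*
$$\frac1k\Big(V_G(k^2t),\,H_G(k^2t),\,C_G(2k^2t)\Big)_{t\ge0}\Rightarrow\Big(\sqrt\gamma\,(Y-\underline Y),\ \frac{2(Y-2\underline Y)}{\sqrt\gamma},\ \frac{2(Y-2\underline Y)}{\sqrt\gamma}\Big),$$
*jointly with the same convergence for $(V_D,H_D,C_D)$ with $\widetilde Y$ in place of $Y$.*

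These are Theorems 1.1–1.3 of [4], with two corrections to the printed form of the third.

- The height and contour limits appear there as $\gamma^{-1/2}(Y-2\underline Y)$. The additional factor $2$ above is also what Corollary 4.5 of [4] gives for $m=\gamma/2$.
- The independence of $Y$ and $\widetilde Y$ must be read conditionally on $L$, because the two sides of the backbone share the same percolation parameters.

We do not revisit the applications to level sizes given in [4].

### 1.2. The incipient infinite cluster and pathwise uniqueness

The incipient infinite cluster has the structure stated in Theorem 2.1 below, with $\widehat W\equiv1/\sigma$ and $L\equiv0$ [3, Section 1.2]. Our proofs cover this case without change. Theorems 1.1–1.3 therefore hold for it, with $Y$ and $\widetilde Y$ independent Brownian motions.

The last result answers a question from Section 3 of [4]. It is not used in the other proofs.

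**Theorem 1.4.** *For every $c>0$, two solutions of $\mathcal E(cL)$ with the same filtration, the same $L$ and the same $B$ are almost surely equal.*

## 2. Background and overview

### 2.1. Structure of the IPC

We use one result about invasion percolation. It is also the starting point of [4].

**Theorem 2.1** ([3, Proposition 2.1, Lemma 2.2, Proposition 3.3, Corollary 3.4]). *The backbone $\mathrm{BB}=(\mathrm{BB}_h)_{h\ge0}$ is a uniformly random branch of $\mathcal T$. There is a nondecreasing random sequence $(\widehat W_h)_{h\ge0}$ in $[0,1/\sigma]$, independent of $\mathrm{BB}$, with the following properties.*

*(a) Given $\mathrm{BB}$ and $\widehat W$, the IPC has the law of the open cluster of the root in an independent percolation. Backbone edges are open, and an edge whose ancestral line leaves the backbone at $\mathrm{BB}_h$ is open with probability $\widehat W_h$.*

*(b) The finite-dimensional distributions of $L_k(x):=k(1-\sigma\widehat W_{[kx]})$, $x>0$, converge to those of $L$.*

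By (b) and monotonicity, $\widehat W_h\to1/\sigma$ almost surely.

### 2.2. Encodings of trees and forests

Consider a plane tree whose only infinite branch is its rightmost one. List its vertices in lexicographic order as $v_0,v_1,\dots$, and let $\kappa(v)$ be the number of children of $v$. Set
$$V(n)=\sum_{l<n}(\kappa(v_l)-1),\qquad H(n)=\text{the height of }v_n,$$
and interpolate linearly. The contour function $C(t)$ is the height at time $t$ of a particle that traces the tree from the left at unit speed. The particle first reaches $v_n$ at time $c_n=2n-H(n)$. It then descends to the parent of $v_{n+1}$ and climbs one edge. Hence
$$|C(t)-H(n)|\le|H(n+1)-H(n)|+1\qquad(c_n\le t\le c_{n+1}). \tag{2.1}$$

For a sequence $\theta_0,\theta_1,\dots$ of finite plane trees, list the vertices tree by tree, in lexicographic order, as $u_0,u_1,\dots$. The Łukasiewicz path of this forest is $S_j=\sum_{l<j}(\kappa(u_l)-1)$, again interpolated linearly. We write

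- $I_j$ for the index of the tree containing $u_j$;
- $d_j$ for the height of $u_j$ in that tree;
- $r_j=r(u_j)$ for the number of vertices of that tree that are right-hand siblings of $u_j$ or of one of its ancestors.

Each completed tree contributes $-1$ to $S_j$. The current tree contributes the number of vertices other than $u_j$ that have been discovered as children but not yet visited, which is $r_j$. Thus $S_j=r_j-I_j$. Since $r_j\ge0$, with equality at roots,
$$I_j=-\underline S_j,\qquad r_j=S_j-\underline S_j. \tag{2.2}$$

A continuous $g:\mathbb R_+\to\mathbb R_+$ with $g(0)=0$ codes a rooted metric space $T_g$, the quotient of $\mathbb R_+$ by the pseudometric $g(s)+g(t)-2\min_{[s,t]}g$. For compactly supported $g,g'$, these spaces are compact $\mathbb R$-trees and $d_{GH}(T_g,T_{g'})\le2\|g-g'\|_\infty$ [9, Section 2].

If instead $g(t)\to\infty$, the closed ball $T_g^R$ of radius $R$ about the root is coded by $g\wedge R$. This function is eventually constant, and bringing it linearly down to $0$ at a late time does not change the tree it codes. So $T_g$ is an $\mathbb R$-tree with compact balls, and for two such functions
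$$d_{GH}(T_g^R,T_{g'}^R)\le2\,\|g\wedge R-g'\wedge R\|_\infty. \tag{2.3}$$
Moreover $T_g$ has one end. Indeed, for large $t$ the image of $[t,\infty)$ is connected and avoids a given ball, while the image of $[0,t]$ is compact.

### 2.3. Two classical tools

*Martingale central limit theorem* [13, Theorem 2.1(ii)]. Let $B^k$ start at $0$ and be linear between the points of $k^{-2}\mathbb Z_+$. Suppose that its values at these points form a martingale with increments bounded by a constant times $1/k$. Let $\langle B^k\rangle_t$ be the sum of the conditional variances of the first $[k^2t]$ increments. If $\langle B^k\rangle_t\to t$ in probability for each $t$, then $B^k$ converges weakly to standard Brownian motion.

*Hoeffding's inequality* [8]. If $X$ is a sum of $d$ independent variables with values in $[0,\sigma]$, then $\mathbb P(|X-\mathbb EX|>y)\le2\exp(-2y^2/(d\sigma^2))$ for $y>0$.

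### 2.4. Overview

Deleting the backbone leaves a forest of Galton–Watson trees whose parameters increase to $1/\sigma$. We write its Łukasiewicz path as a martingale minus a compensator. The apparent obstacle is that the drift blows up near the root. However, a subcritical tree with parameter $p$ has mean size $1/(1-\sigma p)$, and each of its vertices adds $1-\sigma p$ to the compensator. So *each tree adds at most $1$ in mean, however subcritical it is*. The compensator is also concave, and these two facts give tightness.

For heights, a union bound shows that $r_j$ is close to $\frac\gamma2d_j$ at all vertices simultaneously. Restoring the backbone then needs only the law of large numbers. These steps replace the following parts of [4]:

- the convergence of individual ponds, and the excursion theory identifying their lifetimes;
- the couplings of backbone degrees and of jump times;
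- the truncation near the root and the subsequent grafting;
- the invariance principle for Galton–Watson height processes.

Several ideas are borrowed. Separating the backbone from its forest is done in [4] and by Duquesne [6]. Treating an exploration walk as a martingale plus a drift is Aldous's method for critical random graphs [2]. Comparing height and Łukasiewicz functions by concentration is due to Marckert and Mokkadem [10], and a related count along ancestral lines appears in [1]. The restarting argument of Section 3 and the passage from contours to balls in Section 5.3 follow [4], and are proved here in full.

Section 3 proves uniqueness in law, Section 4 treats forests, and Section 5 deduces Theorems 1.1–1.3. Section 6 proves Theorem 1.4.

## 3. Uniqueness in law for $\mathcal E(\ell)$

Write $\tau_x=\inf\{t:Y_t=-x\}$. Whenever $Y\le B$, these times are finite and tend to $0$ as $x\downarrow0$.

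**Lemma 3.1.** *For a staircase $\ell$, all solutions of $\mathcal E(\ell)$ have the same law.*

*Proof.* Fix $\varepsilon>0$. Choose $\varepsilon=x_0<x_1<\cdots$, tending to infinity, so that $\ell$ is constant on each $[x_i,x_{i+1})$. From time $\tau_{x_i}$ we have
$$Y_t=-x_i+B_t-B_{\tau_{x_i}}-\ell(x_i)(t-\tau_{x_i})$$
until the right side first equals $-x_{i+1}$. By induction on $i$, the process $Y_{\tau_\varepsilon+\cdot}$ is a fixed measurable function of the Brownian motion $B_{\tau_\varepsilon+\cdot}-B_{\tau_\varepsilon}$. Its law thus depends only on $\ell$ and $\varepsilon$. As $\varepsilon\downarrow0$, it converges locally uniformly to $Y$. ∎

## 4. Scaling inhomogeneous forests

### 4.1. Statements

Let $p=(p_i)_{i\ge0}$ be a deterministic nondecreasing sequence in $[0,1/\sigma]$. A *$p$-forest* is a sequence of independent Galton–Watson trees $\theta_i$ with offspring laws $\mathrm{Bin}(\sigma,p_i)$. These trees are almost surely finite, so $I_j\to\infty$.

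**Proposition 4.1.** *For each $k$, let $S^k$ be the Łukasiewicz path of a $p^k$-forest, and set*
$$Y^k_t=\frac{S^k_{k^2t}}{\sqrt\gamma\,k},\qquad \ell_k(x)=\frac{k}{\sqrt\gamma}\Big(1-\sigma p^k_{[\sqrt\gamma kx]}\Big). \tag{4.1}$$
*Suppose that $\ell$ is a staircase and that $\ell_k(x)\to\ell(x)$ for every rational $x>0$. Then $\mathcal E(\ell)$ has a solution $Y$, and $Y^k\Rightarrow Y$.*

**Lemma 4.2.** *In a $p$-forest with $p_i\to1/\sigma$, almost surely*
$$r_j=\frac\gamma2\,d_j+o(d_j+I_j)\qquad\text{as }j\to\infty.$$

### 4.2. Proof of Proposition 4.1

Given $S^k_0,\dots,S^k_j$, the next increment has law $\mathrm{Bin}(\sigma,p)-1$ with $p=p^k_{I_j}$. Set
$$A^k_t=\int_0^t\ell_k\big(-\underline Y^k_{[k^2s]/k^2}\big)\,ds,\qquad B^k=Y^k+A^k. \tag{4.2}$$
By (2.2), the step corresponding to a vertex of $\theta_i$ increases $A^k$ by $(1-\sigma p_i^k)/(\sqrt\gamma k)$. So $B^k$ is a martingale along $k^{-2}\mathbb Z_+$, with increments bounded by $\sigma/(\sqrt\gamma k)$.

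*The basic estimate.* A subcritical $\theta_i$ has mean size $1/(1-\sigma p^k_i)$, so its total contribution to $A^k$ has mean $1/(\sqrt\gamma k)$. A critical tree contributes nothing. Fix a rational $\varepsilon>0$. The trees with index $i<\sqrt\gamma k\varepsilon$ contribute at most $\varepsilon+1/(\sqrt\gamma k)$ in mean. In all later trees, the integrand in (4.2) is at most $\ell_k(\varepsilon)$. Therefore
$$\limsup_{k\to\infty}\mathbb EA^k_t\le\varepsilon+t\,\ell(\varepsilon). \tag{4.3}$$

*Tightness.* The integrand in (4.2) is nonnegative and nonincreasing in $s$, so $0\le A^k_{t+\delta}-A^k_t\le A^k_\delta$ for all $t$. By (4.3), $\lim_{\delta\downarrow0}\limsup_k\mathbb EA^k_\delta=0$. Hence $(A^k)$ is tight.

For $p\le1/\sigma$, the variance of $\mathrm{Bin}(\sigma,p)$ satisfies
$$0\le\gamma-\sigma p(1-p)=(\gamma-p)(1-\sigma p)\le\gamma(1-\sigma p).$$
Summing over steps gives
$$0\le\frac{[k^2t]}{k^2}-\langle B^k\rangle_t\le\frac{\sqrt\gamma}{k}A^k_t .$$
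By (4.3), $\langle B^k\rangle_t\to t$ in probability. So $B^k$ converges weakly to Brownian motion.

*Identification of the limit.* Let $(B,A)$ be a subsequential limit of $(B^k,A^k)$, and put $Y=B-A$. By Lemma 3.1, it suffices to show that $Y$ solves $\mathcal E(\ell)$.

At grid times, $(B^k,A^k)$ is adapted to the filtration of the walk and $\mathbb E(B^k_t)^2\le t$. By uniform integrability, $B$ is a martingale in the filtration generated by $(B,A)$. By Lévy's characterization, it is a Brownian motion in that filtration.

Since $A$ is nondecreasing, $Y\le B$, and so $-\underline Y_s>0$ for all $s>0$. For the same reason, for fixed $x>0$,
$$Y_{\tau_x+t}+x\le B_{\tau_x+t}-B_{\tau_x}.$$
The right side is a Brownian motion, so it takes negative values at arbitrarily small times. Thus, almost surely, $-\underline Y_s=x$ only for $s=\tau_x$. As $\ell$ has countably many jumps, $-\underline Y_s$ is a continuity point of $\ell$ for all but countably many $s>0$.

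By Skorokhod representation, assume that $(B^k,A^k)\to(B,A)$ almost surely along the subsequence. Monotonicity gives $\ell_k(x_k)\to\ell(x)$ whenever $x_k\to x>0$ and $\ell$ is continuous at $x$. So the integrand in (4.2) converges to $\ell(-\underline Y_s)$ for almost every $s$. For $s\ge\delta>0$ and large $k$, it is at most $\ell_k(q)$, where $q$ is a rational in $(0,-\underline Y_\delta)$. Bounded convergence yields
$$A_t-A_\delta=\int_\delta^t\ell(-\underline Y_s)\,ds .$$
Let $\delta\downarrow0$. Since $A$ is continuous and $A_0=0$, we obtain $\mathcal E(\ell)$. ∎

### 4.3. Proof of Lemma 4.2

Realize $\theta_i$ as the cluster of the root in $p_i$-percolation on $\mathcal T$. A vertex $u=(a_1,\dots,a_d)\in\{1,\dots,\sigma\}^d$ belongs to $\theta_i$ with probability $p_i^d$. Given that it does, $r(u)$ is a sum of independent $\mathrm{Bin}(\sigma-a_l,p_i)$ variables, $1\le l\le d$. Summing over $u$, we get for every set $E$
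$$\mathbb E\,\#\{u\in\theta_i\text{ of height }d:\ r(u)\in E\}=(\sigma p_i)^d\;\mathbb P(\xi_1+\dots+\xi_d\in E).$$
Here the $\xi_l$ are independent, each distributed as $\mathrm{Bin}(\sigma-a,p_i)$ with $a$ uniform on $\{1,\dots,\sigma\}$. They take values in $[0,\sigma]$ and have mean $\mu_i=(\sigma-1)p_i/2$.

Fix $\varepsilon>0$, and call a vertex $u\in\theta_i$ of height $d$ *bad* if $|r(u)-\mu_id|>\varepsilon(d+i)$. Roots are never bad. Since $\sigma p_i\le1$, Hoeffding's inequality bounds the expected number of bad vertices in the whole forest by
$$\sum_{i\ge0}\sum_{d\ge1}2\exp\big(-2\varepsilon^2(d+i)/\sigma^2\big)<\infty .$$
So almost surely, for every rational $\varepsilon>0$, only finitely many vertices are bad. The lemma follows because $\mu_{I_j}\to\gamma/2$. ∎

## 5. Restoring the backbone

### 5.1. The forest attached to the backbone

Let $T$ be one of $\mathcal R$, $\mathrm{IPC}_G$, $\mathrm{IPC}_D$, with encodings $V,H,C$. Put $m=\gamma$ in the first case and $m=\gamma/2$ in the other two.

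Let $Z_h$ be the number of children of $\mathrm{BB}_h$ in $T$ that are off the backbone, and let $N_h=Z_0+\dots+Z_{h-1}$. Given $\widehat W$, the $Z_h$ are independent and bounded by $\sigma$, with means $m\sigma\widehat W_h\to m$. By the strong law of large numbers,
$$N_h\sim mh\quad\text{almost surely}. \tag{5.1}$$

Deleting the backbone from $T$ leaves trees $\theta_0,\theta_1,\dots$, listed in lexicographic order. The tree $\theta_i$ is attached at the height $b(i)$ determined by $N_{b(i)}\le i<N_{b(i)+1}$, so $b(i)\sim i/m$.

Let $\mathcal G$ be the $\sigma$-field generated by $\mathrm{BB}$, $\widehat W$ and the set of invaded edges touching $\mathrm{BB}$. By Theorem 2.1(a), given $\mathcal G$ the trees $\theta_i$ form a $p$-forest with $p_i=\widehat W_{b(i)}$. The forests of $\mathrm{IPC}_G$ and $\mathrm{IPC}_D$ are independent given $\mathcal G$. Define $S,I,d,r$ for the forest of $T$, and define $Y^k,\ell_k$ by (4.1) with $S^k=S$ and $p^k=p$.

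**Lemma 5.1.** *We have $Y^k\Rightarrow Y$, where $Y$ solves $\mathcal E(\frac m\gamma L)$. For $\mathrm{IPC}_G$ and $\mathrm{IPC}_D$ the convergence is joint, and the two limits share the same $L$ and are independent given $L$.*

*Proof.* Put $\lambda=\sqrt\gamma/m$ and fix $x>0$. Then $\sqrt\gamma\,\ell_k(x)=L_k(x_k)$, where $x_k=b([\sqrt\gamma kx])/k\to\lambda x$ almost surely. For $0<\delta<\lambda x$, monotonicity gives, with probability tending to $1$,
$$|L_k(x_k)-L_k(\lambda x)|\le L_k(\lambda x-\delta)-L_k(\lambda x+\delta).$$
The right side converges in law to $L(\lambda x-\delta)-L(\lambda x+\delta)$, which tends to $0$ almost surely as $\delta\downarrow0$. Hence $\ell_k(x)-\gamma^{-1/2}L_k(\lambda x)\to0$ in probability.

By Theorem 2.1(b), the family $(\ell_k(x))_{x\in\mathbb Q_{>0}}$ therefore converges in law, in the product topology, to the corresponding values of
$$\Lambda=\gamma^{-1/2}L(\lambda\,\cdot)\overset{\text{law}}{=}\frac m\gamma\,L .$$
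The two sides of the IPC have the same $L_k$, so their families converge jointly to the same $\Lambda$.

Realize this convergence almost surely by Skorokhod representation. The conditional law of $Y^k$ given $\mathcal G$ is determined by the values of $\ell_k$ at the rationals. By Proposition 4.1, it converges almost surely to the law of the solution of $\mathcal E(\Lambda)$ for the given $\Lambda$. For the two sides together, the conditional law is a product, and it converges to the product of the limits. Taking expectations finishes the proof. ∎

Let $v_0,v_1,\dots$ be the vertices of $T$. Let $\beta(n)$ be the height of the last backbone vertex among $v_0,\dots,v_n$, and let $j(n)$ be the number of off-backbone vertices among $v_0,\dots,v_{n-1}$.

**Lemma 5.2.** *For all $n$ we have $|V(n)-r_{j(n)}|\le\sigma$. Almost surely, as $n\to\infty$,*
$$\beta(n)\sim\frac{I_{j(n)}}m,\qquad H(n)\sim\frac2\gamma\,r_{j(n)}+\frac{I_{j(n)}}m,\qquad j(n)\sim n,\qquad c_n\sim2n .$$

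*Proof.* Write $j=j(n)$ and $h=\beta(n)$, both of which tend to infinity. There are two cases.

- If $v_n=\mathrm{BB}_h$, then $u_j$ is the root of $\theta_{N_h}$. So $I_j=N_h$, $d_j=0$, $V(n)=S_j+N_h$ and $H(n)=h$.
- Otherwise $v_n=u_j$. So $N_h\le I_j<N_{h+1}$, $V(n)=S_j+N_{h+1}$ and $H(n)=h+1+d_j$.

Since $r_j=S_j+I_j$, the bound on $V$ follows. By (5.1) we have $h\sim I_j/m$, and hence $H(n)\sim d_j+I_j/m$. Lemma 4.2, applied given $\mathcal G$, allows us to replace $d_j$ by $2r_j/\gamma$ in this equivalence.

The increments of $S$ are bounded, and their conditional means $\sigma p_{I_j}-1$ tend to $0$. The strong law for martingales with bounded increments gives $S_j=o(j)$. By (2.2), $r_j$ and $I_j$ are $o(j)$. As $j\le n$, both $\beta(n)$ and $H(n)$ are $o(n)$. The last two claims now follow from $0\le n-j(n)\le\beta(n)+1$ and $c_n=2n-H(n)$. ∎

### 5.2. The coding functions: Proof of Theorems 1.2 and 1.3

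Write $\approx$ between two sequences of processes if their difference tends to $0$ in probability, uniformly on compact time intervals. Let $\nu=\nu_k(t)$ be the index with $c_\nu\le2k^2t<c_{\nu+1}$, and let $n=n_k(t)$ be any one of
$$[k^2t],\qquad[k^2t]+1,\qquad\nu_k(t),\qquad\nu_k(t)+1 .$$
In each case Lemma 5.2 shows that $j(n)/k^2\to t$ locally uniformly, almost surely. The sequence $(Y^k)$ is tight by Lemma 5.1, so (2.2) gives
$$\frac{r_{j(n)}}k\approx\sqrt\gamma\,(Y^k_t-\underline Y^k_t),\qquad\frac{I_{j(n)}}k\approx-\sqrt\gamma\,\underline Y^k_t .$$

If nonnegative sequences satisfy $a_n\sim a'_n$ almost surely, then for each $\eta>0$ there is a finite random $K$ with $|a_n-a'_n|\le K+\eta a'_n$ for all $n$. Apply this to the equivalences of Lemma 5.2 and divide by $k$. The processes in the last display are bounded in probability on compact intervals, and $\eta$ is arbitrary. Hence
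$$\frac{V(n)}k\approx\sqrt\gamma\,(Y^k_t-\underline Y^k_t),\qquad\frac{\beta(n)}k\approx-\frac{\sqrt\gamma}m\,\underline Y^k_t,\qquad\frac{H(n)}k\approx\frac{2Y^k_t-(2+\gamma/m)\underline Y^k_t}{\sqrt\gamma}. \tag{5.2}$$

The first two choices of $n$ show that the interpolated functions $V(k^2t)/k$ and $H(k^2t)/k$ obey the same approximations. The last two choices, together with (2.1), give $C(2k^2t)/k\approx H(k^2t)/k$.

Now apply Lemma 5.1 and the continuous mapping theorem. Taking $m=\gamma$ gives Theorem 1.2, and taking $m=\gamma/2$ gives Theorem 1.3. ∎

### 5.3. Convergence of trees: Proof of Theorem 1.1

By Theorem 2.1 and the symmetry of $\mathcal T$, the IPC and $\mathcal R$ have the same law as rooted metric spaces. The function $g_k(t)=C_{\mathcal R}(2k^2t)/k$ codes $\mathcal R$ with its edges replaced by segments of length $1/k$. This replacement moves each ball by at most $1/k$ in Gromov–Hausdorff distance.

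By Theorem 1.2, $g_k\Rightarrow g=\gamma^{-1/2}(2Y-3\underline Y)$. Also
$$\sqrt\gamma\,g(t)\ge-\underline Y_t\ge-\underline B_t\to\infty ,$$
so $T_g$ is a one-ended $\mathbb R$-tree with compact balls.

Once the contour has visited $\mathrm{BB}_h$, it never goes below height $h$. Hence $\inf_{s\ge t}g_k(s)\ge\beta(\nu_k(t))/k$. By (5.2), the right side converges in law to $-\gamma^{-1/2}\underline Y_t$. So, for every $R$,
$$\lim_{t\to\infty}\limsup_{k\to\infty}\ \mathbb P\Big(\inf_{s\ge t}g_k(s)\le R\Big)=0. \tag{5.3}$$

Realize the locally uniform convergence $g_k\to g$ almost surely. By (5.3) and $g(t)\to\infty$, we have $\|g_k\wedge R-g\wedge R\|_\infty\to0$ in probability. By (2.3), $T^R_{g_k}\to T^R_g$ in probability for every $R$, which proves the theorem. ∎

## 6. Pathwise uniqueness: Proof of Theorem 1.4

For $\eta>0$, the rectangles $(2^{-n-1},2^{-n}]\times(0,\eta2^n]$ are disjoint and have area $\eta/2$. Almost surely infinitely many of them contain a Poisson point, so $\liminf_{x\downarrow0}xL(x)=0$. After conditioning on $L$, it suffices to treat a deterministic staircase $\ell>0$ with
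$$\liminf_{x\downarrow0}x\,\ell(x)=0. \tag{6.1}$$

Let $Y=B-A$ and $Y'=B-A'$ be two solutions, with passage times $\tau_x$ and $\tau'_x$. Put $\Delta_y=\ell(y-)-\ell(y)$. All sums below run over the jumps of $\ell$. Since $-\underline Y_s<y$ exactly when $s<\tau_y$,
$$A_t=\ell(\infty)\,t+\sum_y\Delta_y\,(\tau_y\wedge t), \tag{6.2}$$
and likewise for $A'$. It is therefore enough to show that
$$F(x):=\sum_{y\le x}\Delta_y\,\mathbb E|\tau_y-\tau'_y|$$
vanishes for all $x$.

For a stopping time $\rho\le\tau_x$, we have $A_{\tau_x\wedge t}-A_{\rho\wedge t}\le B_{\tau_x\wedge t}-B_{\rho\wedge t}+Y_\rho+x$. Optional stopping and $t\to\infty$ give
$$\ell(x)\,\mathbb E(\tau_x-\rho)\le\mathbb E(A_{\tau_x}-A_\rho)\le\mathbb E(Y_\rho+x). \tag{6.3}$$
Taking $\rho=0$ shows that $\mathbb EA_{\tau_x}\le x$, and similarly $\mathbb EA'_{\tau'_x}\le x$. By (6.2), $F(x)\le2x$.

Next take $\rho=\tau_x\wedge\tau'_x$. One of $Y_\rho+x$ and $Y'_\rho+x$ is zero, and the other equals $|A_\rho-A'_\rho|$. Adding (6.3) for the two solutions, we get
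$$\ell(x)\,\mathbb E|\tau_x-\tau'_x|\le\mathbb E|A_\rho-A'_\rho|\le F(x-).$$
The last inequality holds by (6.2), because the terms with $y\ge x$ cancel at time $\rho$. So at a jump $x$ of $\ell$,
$$\ell(x)F(x)\le\big(\ell(x)+\Delta_x\big)F(x-)=\ell(x-)F(x-).$$
Both $\ell$ and $F$ are constant between jumps, so $\ell F$ is nonincreasing on $(0,\infty)$. But $0\le\ell(x)F(x)\le2x\,\ell(x)$, and (6.1) forces $F\equiv0$. ∎

## References

[1] L. Addario-Berry, L. Devroye and S. Janson. Sub-Gaussian tail bounds for the width and height of conditioned Galton–Watson trees. *Ann. Probab.* **41** (2013), 1072–1087.

[2] D. Aldous. Brownian excursions, critical random graphs and the multiplicative coalescent. *Ann. Probab.* **25** (1997), 812–854.

[3] O. Angel, J. Goodman, F. den Hollander and G. Slade. Invasion percolation on regular trees. *Ann. Probab.* **36** (2008), 420–466.

[4] O. Angel, J. Goodman and M. Merle. Scaling limit of the invasion percolation cluster on a regular tree. *Ann. Probab.* **41** (2013), 229–261.

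[5] O. Angel and D. Sénizergues. The scaling limit of the root component in the wired minimal spanning forest of the Poisson weighted infinite tree. arXiv:2312.14640.

[6] T. Duquesne. Continuum tree limit for the range of random walks on regular trees. *Ann. Probab.* **33** (2005), 2212–2254.

[7] R. Gündlach and R. van der Hofstad. Invasion percolation on power-law branching processes. arXiv:2208.07827.

[8] W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* **58** (1963), 13–30.

[9] J.-F. Le Gall. Random trees and applications. *Probab. Surv.* **2** (2005), 245–311.

[10] J.-F. Marckert and A. Mokkadem. The depth first processes of Galton–Watson trees converge to the same Brownian excursion. *Ann. Probab.* **31** (2003), 1655–1678.

[11] M. Michelen, R. Pemantle and J. Rosenberg. Invasion percolation on Galton–Watson trees. arXiv:1711.10672.

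[12] B. Nickel and D. Wilkinson. Invasion percolation on the Cayley tree: exact solution of a modified percolation model. *Phys. Rev. Lett.* **51** (1983), 71–74.

[13] W. Whitt. Proofs of the martingale FCLT. *Probab. Surv.* **4** (2007), 268–302.

[14] D. Wilkinson and J. F. Willemsen. Invasion percolation: a new form of percolation theory. *J. Phys. A* **16** (1983), 3365–3376.
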